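\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Fl}{F\ell}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Initial degenerations and inverse limits]{When initial degenerations of flag varieties are inverse limits}
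\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey and Olarte embed every initial degeneration of an open flag variety into an inverse limit of flag matroid strata. We determine all partial flag varieties for which this embedding is always an isomorphism, and all for which every initial degeneration is irreducible. For the complete flag variety $\Fl(n)$, each property holds exactly when $n\le 5$. We also prove that the initial degenerations of $\Fl^\circ(n)$ are all smooth when $n\le 6$, and that some are singular when $n\ge 8$.
\end{abstract}

\maketitle

\section{Introduction}

Up to torus factors, the initial degenerations of a subvariety of a torus are the strata of its tropical compactifications. For Grassmannians and flag varieties they are hard to compute directly, and they are usually studied by comparison with a scheme assembled from matroid strata. In this paper we determine exactly when that comparison loses no information.

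Let $\vec r=(r_1<\dots<r_s)$ be a sequence of integers between $1$ and $n-1$. Write $\Fl(\vec r;n)$ for the variety of flags in $\C^n$ with these dimensions, and $\Fl^\circ(\vec r;n)$ for the locus where no Pl\"ucker coordinate vanishes. For complete flags we write $\Fl(n)$ and $\Fl^\circ(n)$. A vector $w\in\Trop\Fl^\circ(\vec r;n)$ subdivides a Minkowski sum of hypersimplices into flag matroid polytopes. Let $\Fl(w)$ be the inverse limit of the corresponding flag matroid strata. The main theorem of Corey and Olarte \cite[Theorem~1.1]{CO} provides a closed immersion
\begin{equation}\label{eq:psi}
\psi_w:\init_w\Fl^\circ(\vec r;n)\hookrightarrow \Fl(w).
\end{equation}
For complete flags with $n\le4$, they show that $\psi_w$ is an isomorphism of smooth irreducible varieties.

More is known for Grassmannians. The map $\psi_w$ is always an isomorphism for $\Gr(2,n)$, $\Gr(3,6)$ and $\Gr(3,7)$ \cite{Cor} and for $\Gr(3,8)$ \cite{CL1}, but not for $\Gr(3,9)$ \cite{Cor}. Corey and Luber found a disconnected initial degeneration of $\Gr^\circ(3,8)$ \cite{CL1} and a singular one of $\Gr^\circ(3,12)$ \cite{CL2}. Balla, Corey, Makhlin and Schleis \cite{BCMS} extend the construction to general projective schemes, and give an infinite family of weights on Grassmannians for which $\psi_w$ is an isomorphism.

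Define the \emph{core} of $\vec r$ by deleting the entries $1$ and $n-1$, if they occur. \emph{Duality} replaces every entry $r$ by $n-r$.

\begin{theorem}\label{thm:iso}
The closed immersion $\psi_w$ is an isomorphism for every $w\in\Trop\Fl^\circ(\vec r;n)$ if and only if, up to duality, the core of $\vec r$ is
\begin{enumerate}
\item empty or $(2)$, with $n$ arbitrary;
\item $(3)$, with $n\le 8$; or
\item $(2,3)$, with $n\le 7$.
\end{enumerate}
In every other case, some $\psi_w$ is not surjective.
\end{theorem}

The range in which the conclusion of \cite[Theorem~1.2]{CO} holds is different.

\begin{theorem}\label{thm:irr}
Every initial degeneration of $\Fl^\circ(\vec r;n)$ is irreducible if and only if, up to duality, the core of $\vec r$ is
\begin{enumerate}
\item empty or $(2)$, with $n$ arbitrary;
\item $(3)$ or $(2,n-2)$, with $n\le 7$; or
\item $(2,3)$, with $n\le 6$.
\end{enumerate}
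In these cases every initial degeneration is also smooth.
\end{theorem}

A subvariety of a torus is \emph{sch\"on} if all of its initial degenerations are smooth \cite{Tev,HK}. This can hold even when both of the properties above fail.

\begin{theorem}\label{thm:schon}
The variety $\Fl^\circ(\vec r;n)$ is sch\"on for every $\vec r$ when $n\le6$. It is not sch\"on if two entries of the core of $\vec r$ differ by at least $4$.
\end{theorem}

For complete flags, the three theorems give the following table.
\[
\begin{array}{l|cccc}
 & n\le5 & n=6 & n=7 & n\ge8\\ \hline
\text{every $\psi_w$ is an isomorphism} & \text{yes}&\text{no}&\text{no}&\text{no}\\
\text{every $\init_w\Fl^\circ(n)$ is irreducible} & \text{yes}&\text{no}&\text{no}&\text{no}\\
\text{every $\init_w\Fl^\circ(n)$ is smooth} & \text{yes}&\text{yes}&\text{?}&\text{no}
\end{array}
\]
Unlike the first two theorems, Theorem~\ref{thm:schon} is not a full classification. In particular, we do not decide whether $\Fl^\circ(7)$ is sch\"on.

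We use the positive results for Grassmannians recalled in Theorem~\ref{thm:known}, some of which are computer assisted. The remaining arguments need no computer and no enumeration of tropical cones. For $\Fl^\circ(6)$ the inverse limit can be larger than the initial degeneration, so we work with the degenerating family itself. We show that it is governed by at most two divisors in the space of six points in the plane. These meet transversally because they are the mirrors of two reflections in a finite group.

In \S\ref{sec:eq} we find equations for $\Fl(w)$, and in \S\ref{sec:ranks} we use them to pass to the core. Theorem~\ref{thm:iso} is proved in \S\ref{sec:iso}. Sections \ref{sec:two} and \ref{sec:six} treat the positive cases that do not reduce to Grassmannians. In \S\ref{sec:bad} we construct reducible and singular degenerations and finish the proofs of Theorems \ref{thm:irr} and~\ref{thm:schon}.

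\section{Equations of the inverse limit}\label{sec:eq}

\subsection{Gr\"obner families}\label{sec:grob}
We refer to \cite[Chapters~2--3]{MS} for the facts in this subsection. Let $X$ be a closed subvariety of a torus with coordinates $p_e$, and let $w$ be an integer vector. Put
\[
q_e=t^{-w_e}p_e,\qquad R_w=\C[t,q_e^{\pm1}]\subset\C[X][t^{\pm1}].
\]
The \emph{Gr\"obner family} $\cX_w=\Spec R_w$ is the unique closed subscheme of the torus over $\A^1$ that is flat over $\A^1$ and agrees with $t^{-w}X$ over $t\ne0$. Its fiber over $0$ is $X_w:=\init_wX$. This fiber is nonempty exactly when $w\in\Trop X$, and then it has the dimension of $X$. In that case $w$ is the valuation of a point of $X$ over the field of Puiseux series, and the leading coefficients of any such point form a point of $X_w$.

If $X_w$ is integral, then $t$ is a prime element of $R_w$ and defines a valuation $\val$. A function $f\in\C[X][t^{\pm1}]$ lies in $R_w$ if and only if $\val f\ge0$. Its \emph{leading form} $\bar f$ is the restriction of $t^{-\val f}f$ to $X_w$. We put $|f|=\exp(-\val f)$.

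Both sides of \eqref{eq:psi} are constant on the relatively open cones of a rational fan. We therefore assume throughout that $w$ is integral.

\subsection{Pl\"ucker relations}
Let $T$ be the torus with coordinates $p_\lambda$, where $\lambda\subset[n]$ and $|\lambda|\in\vec r$. Let $X=X(\vec r;n)\subset T$ be the preimage of $\Fl^\circ(\vec r;n)$. Then $X_w\cong\init_w\Fl^\circ(\vec r;n)\times\Gm^s$, and we work with $X$ from now on.

Regard $p$ as an alternating function of ordered indices. For $r\le r'$ in $\vec r$, and tuples $\mu$ and $\nu$ of lengths $r-1$ and $r'+1$, set
\[
d_\mu=\sum_kp_{\mu k}\,e_k,\qquad c_\nu=\sum_i(-1)^ip_{\nu\setminus\nu_i}\,e_{\nu_i},\qquad f_{\mu,\nu}=d_\mu\cdot c_\nu .
\]
The \emph{Pl\"ucker relations} $f_{\mu,\nu}$ define the flag variety as a scheme. Each is either zero or has at least three terms.

Let $A$ be a $\C$-algebra. Suppose $p$ is the Pl\"ucker vector of a direct summand $F\subset A^n$, and $p_\beta$ is a unit. Then $d_\mu\in F$ and $c_\nu\in F^\perp$ for all $\mu,\nu$. The vectors $d_{\beta\setminus b}$ with $b\in\beta$ form a basis of $F$, and the vectors $c_{\beta\cup k}$ with $k\notin\beta$ form a basis of $F^\perp$.

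\subsection{The inverse limit}
Fix $w\in\Trop X$. For $v\in\R^n$ and $r\in\vec r$, let $Q_r^v$ be the set of $r$-subsets $\lambda$ that minimize $w_\lambda+\sum_{k\in\lambda}v_k$. The flag matroids $\vec Q^v=(Q^v_r)_r$ are the cells of the subdivision induced by $w$. The stratum of $\vec Q^v$ is the scheme-theoretic intersection of the flag variety with $\prod_r\Gm^{Q^v_r}/\Gm$. It maps to the stratum of each face by a coordinate projection, and $\Fl(w)$ is the limit of this diagram \cite[\S3]{CO}. We use the following known cases.

\begin{theorem}[{\cite{Cor}, \cite[\S2.3]{CL1}}]\label{thm:known}
For $\Gr(2,n)$, $\Gr(3,6)$, $\Gr(3,7)$ and $\Gr(3,8)$, every $\psi_w$ is an isomorphism. In the first three cases, every initial degeneration is smooth and irreducible.
\end{theorem}

For $q\in T(A)$, define the \emph{truncation} $q^v$ by setting the coordinates outside $\vec Q^v$ to zero. Let $Z_w\subset T$ be the closed subscheme on which every $q^v$ satisfies the Pl\"ucker relations. Thus $q\in Z_w(A)$ determines a flag $(F^v_r)_r$ in $A^n$ for each $v$. The next proposition is a multiprojective version of a result of \cite{BCMS}.

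\begin{proposition}\label{prop:glue}
We have $\Fl(w)\cong Z_w/\Gm^s$, and $\psi_w$ is induced by the inclusion $X_w\subset Z_w$.
\end{proposition}

\begin{proof}
Fix $r$. It suffices to show that a family of elements of $(A^\times)^{Q_r^v}/A^\times$, compatible with the face maps, comes from a unique element of $(A^\times)^{\binom{[n]}r}/A^\times$.

The set $C_\lambda=\{v:\lambda\in Q^v_r\}$ is nonempty, closed and convex. Let $A^\times_{C_\lambda}$ be the constant sheaf on it, pushed forward to $\R^n$, and define $\mathcal T$ by the exact sequence
\[
1\to A^\times_{\R^n}\to\prod_\lambda A^\times_{C_\lambda}\to\mathcal T\to1 .
\]
The stalk of $\mathcal T$ at $v$ is $(A^\times)^{Q_r^v}/A^\times$. For $v'$ near $v$, the cell $\vec Q^{v'}$ is a face of $\vec Q^v$. Hence a compatible family is a global section of $\mathcal T$, and the claim follows from $H^1(\R^n,A^\times)=0$.
\end{proof}

Let $d_\mu^v$ be obtained from $d_\mu$ by keeping only the coordinates $k\notin\mu$ that minimize $w_{\mu\cup k}+v_k$. Let $c^v_\nu$ be obtained from $c_\nu$ by keeping only the $k\in\nu$ that minimize $w_{\nu\setminus k}-v_k$.

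\begin{lemma}\label{lem:circuits}
If $q\in Z_w(A)$, then $d^v_\mu(q)\in F^v_r$ and $c^v_\nu(q)\in(F^v_{r'})^\perp$ for all $v$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $x=d^v_\mu(q)$, which vanishes on $\mu$. Put $v(\tau)=v-\tau\sum_{k\in\mu}e_k$, and write $Q(\tau)$ and $F(\tau)$ for the corresponding matroid and summand of rank $r$. For $\tau\gg0$ every basis of $Q(\tau)$ contains $\mu$, so $x=d_\mu(q^{v(\tau)})\in F(\tau)$. As $F(\tau)$ changes at only finitely many $\tau$, it suffices to show, for small $\varepsilon>0$, that
\[
x\in F(\tau+\varepsilon)\ \Longrightarrow\ x\in F(\tau)\ \Longrightarrow\ x\in F(\tau-\varepsilon).
\]
Note that an expansion of $x$ in a basis $(d_{\beta\setminus b})_{b\in\beta}$ involves only those $b\notin\mu$.

Take $\beta\in Q(\tau+\varepsilon)$. It maximizes $|\beta\cap\mu|$ in $Q(\tau)$. So for $b\notin\mu$, the vector $d_{\beta\setminus b}$ is the same for $F(\tau)$ and for $F(\tau+\varepsilon)$. This proves the first implication.

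Next take $\beta\in Q(\tau-\varepsilon)$. For $b\notin\mu$, the vector $d_{\beta\setminus b}$ of $F(\tau-\varepsilon)$ is obtained from that of $F(\tau)$ by setting the coordinates in $\mu$ to zero. This operation fixes $x$, which proves the second implication.
\end{proof}

On field-valued points, the next statement is closely related to Smith's description of flag matroids over tropical extensions \cite[\S4.1]{Smi}. We need it for schemes.

\begin{proposition}\label{prop:quadrics}
The scheme $Z_w$ is cut out in $T$ by the initial forms $\init_wf_{\mu,\nu}$.
\end{proposition}

\begin{proof}
The product $d^v_\mu\cdot c^v_\nu$ equals $\init_wf_{\mu,\nu}$ if the two supports meet, and is zero otherwise. Also $d_\mu(q^v)$ is $d^v_\mu(q)$ or zero, and likewise for $c_\nu$. Hence $f_{\mu,\nu}(q^v)$ is $\init_wf_{\mu,\nu}(q)$ or zero. This gives one inclusion.

Conversely, given $\mu$ and $\nu$, take $v_k=-w_{\mu\cup k}$ for $k\notin\mu$ and $v_k\ll0$ for $k\in\mu$. Then the supports meet. By Lemma~\ref{lem:circuits} and the inclusion $F^v_r\subset F^v_{r'}$, the form $\init_wf_{\mu,\nu}$ vanishes on $Z_w$.
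\end{proof}

\section{Reduction to the core}\label{sec:ranks}

Call the pair $(\vec r;n)$ \emph{exact} if $X_w=Z_w$ for every $w\in\Trop X$. Call it \emph{defective} if $X_w(\C)\ne Z_w(\C)$ for some $w\in\Trop X$. These properties are invariant under duality, as are smoothness and irreducibility of all initial degenerations. The first reduction uses a fibration in linear spaces, in the spirit of \cite{Sch}.

\begin{proposition}\label{prop:core}
Each of these four properties holds for $\vec r$ if and only if it holds for the core of $\vec r$.
\end{proposition}

\begin{proof}
When $\vec r$ is empty, $(1)$ or $(n-1)$, we have $X=T$. By duality, it remains to compare $\vec r$ with $(1,\vec r)$, where $r=r_1>1$. The projection $\Trop X(1,\vec r;n)\to\Trop X(\vec r;n)$ is surjective. Suppose it sends $w^+$ to $w$.

Adding $\sum_{k\in\lambda}v_k$ to every $w^+_\lambda$, or a constant to all weights of one rank, changes none of the schemes involved. So we may assume that $w^+$ is zero in rank $1$ and has minimum $0$ in rank $r$.

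On $\cX_w$, the vector $(t^{w_\lambda}q_\lambda)_{|\lambda|=r}$ then has a unit coordinate. It defines a subbundle of the trivial bundle of rank $n$, whose restriction to $X_w$ is $F^0_r$. The locus of vectors in this subbundle with no zero coordinate is flat over $\A^1$, and it agrees with $\cX_{w^+}$ over $t\neq0$. So it equals $\cX_{w^+}$. This gives the first of the equalities
\[
X_{w^+}=\{(x,q)\in\Gm^n\times X_w:x\in F^0_r\},\qquad
Z_{w^+}=\{(x,q)\in\Gm^n\times Z_w:x\in F^0_r\}.
\]
For the second, Proposition~\ref{prop:quadrics} shows that the additional equations of $Z_{w^+}$ are $x\cdot c^0_\nu=0$. By Lemma~\ref{lem:circuits} the $c^0_\nu$ lie in $(F^0_r)^\perp$, and they include a basis of it.

Since $X_{w^+}\ne\emptyset$, the matroid $Q^0_r$ has no loops. Hence $Z_{w^+}\to Z_w$ is smooth and surjective with irreducible fibers, and $X_{w^+}$ is the preimage of $X_w$. The proposition follows.
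\end{proof}

The second reduction is the familiar correspondence between elementary quotients and single-element extensions; see \cite{BEZ} for its tropical form.

\begin{proposition}\label{prop:adjacent}
Renaming $p_\lambda$ as $p_{\lambda\cup\{n+1\}}$ for $|\lambda|=r$ identifies $X(r,r+1;n)$ with $X(r+1;n+1)$. It also identifies their schemes $Z_w$.
\end{proposition}

\begin{proof}
Let $\omega\in\bigwedge^rA^n$ and $\omega'\in\bigwedge^{r+1}A^n$ each have a unit coordinate. Then $\omega'+\omega\wedge e_{n+1}$ is a Pl\"ucker vector exactly when it has the form $x_1\wedge\dots\wedge x_r\wedge(y+e_{n+1})$ with $x_i,y\in A^n$. This says that $(\omega,\omega')$ is the Pl\"ucker vector of a flag, and the first claim follows.

If $q^v=(\omega,\omega')$, then the truncation at $(v,v_{n+1})$ is $\omega'$, or $\omega\wedge e_{n+1}$, or, for one value of $v_{n+1}$, their sum. This gives the second claim.
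\end{proof}

\section{When the closed immersion is an isomorphism}\label{sec:iso}

\subsection{Corank vectors}
The \emph{corank vector} of a flag matroid $(Q_r)_r$ is given by $w_\lambda=r-\rk_{Q_r}(\lambda)$ for $|\lambda|=r$. Corank vectors appear in \cite{Spe}, and they are used in \cite{Cor,CL1,CL2} to produce reducible and singular degenerations of Grassmannians. The following general form of that idea will serve here and in \S\ref{sec:bad}.

\begin{proposition}\label{prop:corank}
Let $w$ be the corank vector of a $\C$-realizable flag matroid, and let $S$ be its stratum, with the reduced structure. Then $w\in\Trop X$. If $X_w$ is irreducible, or smooth, then so is $S$.
\end{proposition}

\begin{proof}
Replace $S$ by the variety of Pl\"ucker vectors of its flags. Let $p\in S$, and let its rank $r$ part be given by an $r\times n$ matrix $P$. For an $n\times n$ matrix $B$, the $\lambda$-minor of $P(1+tB)$ is $\det(P_\lambda+t(PB)_\lambda)$, which is divisible by $t^{w_\lambda}$. Let $\sigma_B(p)_\lambda$ be its coefficient of $t^{w_\lambda}$. This is linear in $p$. It is nonzero for general $B$, because $(PB)_\lambda$ can be any $r\times r$ matrix.

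Thus $w\in\Trop X$, and for general $B$ the map $\sigma_B$ sends a neighborhood of $p$ in $S$ to $X_w$. It is a section of the truncation $(X_w)_{\mathrm{red}}\to S$, $q\mapsto q^0$. So the truncation is surjective, and $S$ is locally a retract of an open subscheme of $(X_w)_{\mathrm{red}}$. A retract of a smooth scheme is smooth, by the infinitesimal lifting criterion.
\end{proof}

\subsection{Minimal defective pairs}
A flag $F_2\subset F_{n-2}$ is given by the columns $x_k$ and $y_k$ of matrices with row spans $F_2$ and $F_{n-2}^\perp$. These vectors of $\C^2$ satisfy $\sum_kx_k\otimes y_k=0$. Up to sign, the Pl\"ucker coordinates are $\br{ij}=\det(x_i,x_j)$ and $[ij]=\det(y_i,y_j)$, and the relations between the two ranks are
\begin{equation}\label{eq:inc}
\sum_k\br{ik}[jk]=0 .
\end{equation}

\begin{proposition}\label{prop:minimal}
The pairs $(3;9)$, $(4;8)$, $(2,3,4;6)$, and $(2,n-2;n)$ for $n\ge6$, are defective.
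\end{proposition}

\begin{proof}
Begin with $(2,n-2;n)$. Divide $[n]$ into the blocks $\{1,2\}$, $\{3,4\}$ and $\{5,\dots,n\}$. Let $x_k$ be constant on each block, with three pairwise independent values. Let $y_k=a_kx_k$, where the $a_k$ are nonzero and have sum zero on each block. The corank vector $w$ of this flag gives $\br{ij}$ and $[ij]$ weight $1$ if $i$ and $j$ lie in one block, and weight $0$ otherwise.

Every Pl\"ucker relation containing $\br{12}$ has a term of weight $0$. This is clear for the three-term relations; in \eqref{eq:inc}, take $k$ in a block containing neither $i$ nor $j$. By Proposition~\ref{prop:quadrics}, $Z_w$ is invariant under rescaling the single coordinate $\br{12}$.

On the other hand, \eqref{eq:inc} shows that $\sum_kg_k$ vanishes on $X$, where
\[
g_k=\br{1k}\br{35}[3k][15]-\br{3k}\br{15}[1k][35].
\]
We have $g_1=g_3=g_5=0$. Rewriting $g_k$ for $k\ge6$ by the three-term relations, we find that
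\begin{equation}\label{eq:extra}
g_2+g_4+\sum_{k\ge6}\bigl(\br{3k}\br{15}[13][5k]-\br{13}\br{5k}[3k][15]\bigr)
\end{equation}
vanishes on $X$. All of its terms have weight $1$, so it vanishes on $X_w$. Exactly one term contains $\br{12}$. Hence rescaling $\br{12}$ moves a point of $X_w$ to a point of $Z_w\setminus X_w$.

For $(4;8)$, take eight points of $\PP^3$, general subject to the lines $12,34,56,78$ being concurrent. This is the configuration behind the V\'amos matroid. Its nonbases are the six unions of two of these pairs. The coordinates $p_{\lambda78}$, $p_{\lambda7}$ and $p_\lambda$, with $\lambda\subset[6]$, give a flag of type $(2,3,4;6)$. In both cases the corank vector restricts to the one above for $(2,4;6)$, so \eqref{eq:extra} vanishes on $X_w$.

In both cases, moreover, no two nonbases of the same rank differ by a single exchange. So at most two terms of any Pl\"ucker relation contain a nonbasis, and some term has weight $0$. No initial form involves a nonbasis, and we conclude as before.

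The case $(3;9)$ is due to Corey \cite{Cor}. The nine nonbases of the Pappus matroid have the property just used. For its corank vector, $Z_w$ is therefore the product of $\Gm^9$ with the cone over the stratum. A Pappus configuration is determined by two collinear triples, so the stratum has codimension $18-10=8$. Thus $\dim Z_w=\dim X+1$.
\end{proof}

\subsection{Propagating the defect}

\begin{lemma}\label{lem:propagate}
Suppose $(\vec r;n)$ is defective. Then so are $(\vec r;n+1)$ and $(r_1+1,\dots,r_s+1;n+1)$. So is the pair obtained by adjoining to $\vec r$ an entry smaller than $r_1$ or larger than $r_s$.
\end{lemma}

\begin{proof}
By duality, it suffices to add an element $e=n+1$ and to adjoin a smaller rank. Let $q\in Z_w(\C)\setminus X_w(\C)$ and put $p_\lambda=t^{w_\lambda}q_\lambda$. For general $x\in\C^n$, define
\[
p_{\mu e}=\sum_{k=1}^nx_k\,p_{\mu k}
\]
in every rank. The $t$-adic valuation of $p_{\mu e}$ is $\min_kw_{\mu\cup k}$. So the valuation $w^+$ of the extended vector depends only on $w$. Let $q^+$ be its vector of leading coefficients. Applied to a Puiseux point of $X$ with valuation $w$, the same formula gives the graph of a linear form on each subspace of the flag. Hence $w^+\in\Trop X(\vec r;n+1)$.

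We claim that $q^+\in Z_{w^+}$. Let $f_{\mu,\nu}$ be a nonzero relation on $[n+1]$, and let $m$ be the least valuation of its terms. Substituting for $e$ writes $f_{\mu,\nu}(p)$ as a $\C$-linear combination of values $f_{\mu',\nu'}(p)$ of nonzero relations on $[n]$. Each term of $f_{\mu',\nu'}(p)$ has valuation at least that of the corresponding term of $f_{\mu,\nu}(p)$. There is one possible exception: if $e$ lies in both $\mu$ and $\nu$, the term indexed by $e$ is absent from $f_{\mu,\nu}$. But $\init_wf_{\mu',\nu'}(q)=0$, so the least valuation among the terms of $f_{\mu',\nu'}(p)$ is attained twice, and their leading coefficients cancel. Hence $f_{\mu',\nu'}(p)$ has valuation greater than $m$. The claim now follows from Proposition~\ref{prop:quadrics}. Since $q^+$ projects to $q$, it does not lie in $X_{w^+}$.

To adjoin a rank $r_0<r_1$, first add a set $E$ of $r_1-r_0$ elements in this way. Keep the coordinates $p_\lambda$ with $\lambda\subset[n]$, and use the rank $r_1$ coordinates $p_{\lambda\cup E}$ as coordinates of rank $r_0$. Under this projection, the new Pl\"ucker relations pull back to $\pm f_{\mu\cup E,\nu}$ and $\pm f_{\mu\cup E,\nu\cup E}$. So the projection respects the varieties $X$, their tropicalizations, and the schemes $Z_w$. The image of the extended point still projects to $q$, so it lies outside the initial degeneration.
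\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Propositions \ref{prop:glue} and \ref{prop:core}, we may assume that $\vec r$ equals its core. The listed pairs are exact by Theorem~\ref{thm:known} and Proposition~\ref{prop:adjacent}. We show that the others are defective, using Proposition~\ref{prop:minimal} and Lemma~\ref{lem:propagate}.

An unlisted pair with one rank is obtained, up to duality, from $(3;9)$ or $(4;8)$. By Proposition~\ref{prop:adjacent}, this also settles the pairs $(r,r+1;n)$. If $\vec r$ contains three consecutive integers, then the pair is obtained from $(2,3,4;6)$. In every remaining case $r_{i+1}-r_i=g\ge2$ for some $i$, and the pair is obtained from $(2,g+2;g+4)$.
\end{proof}

\section{\texorpdfstring{The flag variety $\Fl(2,n-2;n)$}{The flag variety Fl(2,n-2;n)}}\label{sec:two}

This variety is also known as the spinor-helicity variety \cite{EPS}. For $n\geq6$ its initial degenerations are not determined by the initial forms of the Pl\"ucker relations, so we choose equations adapted to $w$.

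\begin{proposition}\label{prop:two}
For $5\le n\le7$, every initial degeneration of $X(2,n-2;n)$ is smooth and irreducible.
\end{proposition}

\subsection{Coordinates}
The variety $X=X(2,n-2;n)$ has codimension $4$ in $Y=X(2;n)\times X(2;n)$. Fix $w\in\Trop X$. Relabel so that $\br{12}[12]$ has the least weight among all $\br{ij}[ij]$, and then so that $\br{13}[23]$ has the least weight among all $\br{1k}[2k]$. For $k\ne2$ put
\[
s_k=\frac{\br{1k}\br{23}}{\br{2k}\br{13}},\qquad u_k=\frac{[1k][23]}{[2k][13]},\qquad a_k=\br{2k}[2k],
\]
and put $a_2=a_1a_3/(\br{13}[13])$. Thus $s_1=u_1=0$ and $s_3=u_3=1$. A monomial change of coordinates gives
\[
Y\cong M_{0,n}\times M_{0,n}\times\Gm^{2n}.
\]
The first two factors are embedded by the differences $s_k-s_l$ and $u_k-u_l$, and $a_1,\dots,a_n$ are among the coordinates of the third. The sizes $|\cdot|$ of these functions are read off from $w$, and they satisfy the ultrametric inequality.

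For $k\ge4$, let $j(k)$ be the smallest $l\in\{1,3,\dots,k-1\}$ that minimizes $|s_k-s_l|$. Put $z_k=s_k-s_{j(k)}$. By induction, every $s_k-s_l$ is a sum of terms $\pm z_i$ and $\pm1$, each of size at most $|s_k-s_l|$. Hence the Gr\"obner family of the first factor is open in an affine space over $\A^1$, whose coordinates are the rescaled $z_k$. The same holds for the second factor. So $Y_w$ is open in an affine space, and we may use leading forms as in \S\ref{sec:grob}.

Let $\delta(s_k)=\min(|s_k|,|s_k-1|)$. Put $\gamma_k=0$ if $|s_k|\le|s_k-1|$, and $\gamma_k=1$ otherwise. Let $\sigma_k$ be the leading form of $s_k-\gamma_k$. If $j(k)\le3$, then $\sigma_k=\bar z_k$. Otherwise $|z_k|<\delta(s_k)$ and $\sigma_k=\sigma_{j(k)}$. Thus every $\sigma_k$ is one of the affine coordinates, and
\begin{equation}\label{eq:close}
\sigma_k=\sigma_l\quad\Longrightarrow\quad|s_k-s_l|<\delta(s_k).
\end{equation}
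Define $\gamma'_k$ and $\tau_k$ in the same way from $u_k$. Let $\phi_k$ be the leading form of $u_k-s_k$.

\begin{lemma}\label{lem:phi}
We have $|u_k-s_k|\ge\delta(s_k)$. Either $\phi_k$ is a unit on $Y_w$, or
\begin{equation}\label{eq:resonant}
\gamma_k=\gamma_k',\qquad \delta(s_k)=\delta(u_k)=|u_k-s_k|,\qquad \phi_k=\tau_k-\sigma_k .
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma_k=\gamma_k'$, write $u_k-s_k=(u_k-\gamma_k)-(s_k-\gamma_k)$. Either one summand is larger, and its leading form is a unit, or \eqref{eq:resonant} holds. If $\gamma_k\neq\gamma_k'$, write $u_k-s_k=(u_k-1)-(s_k-1)$. Exactly one summand has size less than $1$, so the other gives the leading form. In all cases the size of $u_k-s_k$ is the larger of the two sizes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}
Up to units, the relations \eqref{eq:inc} with $i,j\in\{1,2\}$ are
\[
a_1+\sum_{k\ge3}a_k,\qquad\sum_{k\ge3}a_ks_k,\qquad\sum_{k\ge3}a_ku_k,\qquad a_2+\sum_{k\ge3}a_ks_ku_k .
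\]
Subtracting the second from the others, we see that the following functions vanish on $X$:
\begin{align*}
h_1&=a_1+\sum_{k\ge4}a_k(1-s_k), & h_2&=a_2+\sum_{k\ge4}a_ks_k(u_k-1),\\
h_3&=a_3+\sum_{k\ge4}a_ks_k, & g&=\sum_{k\ge4}a_k(u_k-s_k).
\end{align*}
Our labeling gives $|a_k|\le|a_1|$, $|a_ks_ku_k|\le|a_2|$ and $|a_ks_k|\le|a_3|$ for $k\ge3$. In particular $|a_3|\le|a_1|$ and $|a_3|\le|a_2|$. Hence no term of $h_i$ is larger than $a_i$.

Let $W\subset Y_w$ be defined by $\bar h_1,\bar h_2,\bar h_3,\bar g$. It contains $X_w$. The first three equations eliminate $\bar a_1,\bar a_2,\bar a_3$, so $W$ is an open subscheme of the hypersurface
\[
\bar g=\sum_{k\in K}\bar a_k\phi_k=0
\]
in an affine space. Here $K$ is the set of $k\geq4$ for which $|a_k(u_k-s_k)|$ attains its maximum $|g|$. Since $\dim W=\dim X$, it suffices to show that $W$ is smooth and irreducible.

If $\phi_k$ is a unit for some $k\in K$, we can eliminate $\bar a_k$ and are done. So assume that \eqref{eq:resonant} holds for all $k\in K$. Divide $K$ into classes $C$ according to the pair of coordinates $(\sigma_k,\tau_k)$, and write
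\[
\bar g=\sum_Cb_C\,\phi_C,\qquad b_C=\sum_{k\in C}\bar a_k .
\]

\emph{The functions $b_C$ have no common zero on $W$.} Suppose they do. Then $|K|\ge2$. By \eqref{eq:close}, the sizes and leading forms of $s_k$, $s_k-1$ and $u_k-1$ are constant on each class, and so is $|a_k|$. Hence the class $C$ contributes a multiple of $b_C$ to each $\bar h_i$. Since $\bar a_i$ is a unit, $\bar h_i$ must contain a term with an index $k_i\ge4$ outside $K$.

That term has size $|a_i|$. For $l\in K$ we have $|g|=|a_l|\,\delta(s_l)\le|a_ls_l|\le|a_3|\le|a_i|$. Therefore, for $k=k_1,k_2,k_3$ respectively,
\[
|u_k-s_k|<|1-s_k|,\qquad |u_k-s_k|<|s_k|\,|u_k-1|,\qquad |u_k-s_k|<|s_k| .
\]
By Lemma~\ref{lem:phi}, the first inequality forces $|s_k|<1$ and the third forces $|s_k-1|<1$. The second forces $|s_k|>1$, since otherwise
\[
|s_k|\,|u_k-1|\le\max\bigl(|u_k-s_k|,\ |s_k|\,|s_k-1|\bigr)\le|u_k-s_k| .
\]
So $k_1,k_2,k_3$ are distinct, and $n-3\ge|K|+3\ge5$. This contradicts $n\le7$.

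\emph{Smoothness.} At a singular point of $W$, all $\phi_k=\partial\bar g/\partial\bar a_k$ with $k\in K$ vanish. Suppose that $k,l\in K$ have $\sigma_k=\sigma_l$ and $\tau_k\ne\tau_l$. By \eqref{eq:close} and \eqref{eq:resonant}, $\phi_k-\phi_l=\tau_k-\tau_l$ is the leading form of $u_k-u_l$. This is a unit, a contradiction. So each $\sigma_k$ occurs in only one class $C$, and $\partial\bar g/\partial\sigma_k=-b_C$. All $b_C$ then vanish at the point, which is impossible.

\emph{Irreducibility.} If there are at least two classes, then $\bar g$ is a linear form in the $\bar a_k$ with coprime coefficients, so it is irreducible. If there is one class, then $b_C$ is a unit on $W$, and $W$ is open in the hyperplane $\phi_C=0$. \qed

\section{\texorpdfstring{The complete flag variety $\Fl(6)$}{The complete flag variety Fl(6)}}\label{sec:six}

The core for $\Fl(6)$ is $(2,3,4)$. In this section we prove the following.

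\begin{proposition}\label{prop:six}
Every initial degeneration of $X(2,3,4;6)$ is smooth.
\end{proposition}

\subsection{Three concurrent lines}
Write a point of $Y=X(3;6)$ as $p_{ijk}=\det(x_i,x_j,x_k)$ with $x_i\in\C^3$. For a triple $\beta=\{ab,cd,ef\}$ of pairs in $[6]$, define, up to sign,
\begin{equation}\label{eq:D}
D_\beta=\det(x_a\times x_b,\ x_c\times x_d,\ x_e\times x_f)=p_{abd}\,p_{cef}-p_{abc}\,p_{def}.
\end{equation}
It vanishes when the three lines are concurrent. If two of the pairs meet, then $D_\beta$ is zero or a signed monomial. Otherwise $\beta$ is one of the $15$ perfect matchings of $[6]$. For a matching $m$, both terms in \eqref{eq:D} are products of complementary minors, so
\begin{equation}\label{eq:gale}
D_m(F^\perp)=\pm D_m(F).
\end{equation}

Fix $w\in\Trop X(2,3,4;6)$, and let $\cY=\Spec R$ be the Gr\"obner family of $Y$ for the rank $3$ part of $w$. By Theorem~\ref{thm:known}, $\cY$ is smooth over $\A^1$ with integral special fiber. For a matching $m$, put $b_m=t^{-\val D_m}D_m\in R$.

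\begin{lemma}\label{lem:one}
There are a matching $m$, an integer $a\ge0$, and a triple $\beta$ of pairs, such that the $R$-algebra generated by the fifteen functions $q_{ij}$ and their inverses is a localization of the polynomial ring $R[t^{-a}b_m][q_f:f\in\beta]$.
\end{lemma}

\begin{proof}
The rank $2$ coordinates are $p_{ij}=(x_i\times x_j)\cdot x$, where $x$ varies in $\C^3$. Let $\tilde D_\gamma$ be the maximal minors of the $3\times15$ matrix with columns $t^{-w_{ij}}x_i\times x_j$. Among the triples that are not matchings, choose $\beta$ so that $c=\val\tilde D_\beta$ is least. Then $\tilde D_\beta$ is $t^c$ times a unit of $R$.

At most one matching $m$ has $\val\tilde D_m<c$. Indeed, for matchings $m\ne m'$ and a pair $e\in m\setminus m'$, we have the Pl\"ucker relation
\[
\tilde D_m\tilde D_{m'}=\sum_{e'\in m'\setminus m}\pm\,\tilde D_{m-e+e'}\,\tilde D_{m'-e'+e}.
\]
Two pairs of a matching determine the third, so no triple on the right is a matching. The right side therefore has valuation at least $2c$.

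For $e\notin\beta$, Cramer's rule gives
\[
q_e=\sum_{f\in\beta}\pm\frac{\tilde D_{\beta-f+e}}{\tilde D_\beta}\,q_f .
\]
Among the coefficients in these twelve formulas, at most one lies outside $R$. If none does, take $a=0$. Otherwise that coefficient is a unit times $t^{-a}b_m$ with $a>0$. Solving its formula for it shows that it lies in $R[q_{ij}^{\pm1}]$. In both cases, $R[q_{ij}^{\pm1}]$ is obtained from the stated ring by inverting the $q_{ij}$.
\end{proof}

\subsection{Transversality}
The involutions in the next proof are classical. They are among the elements of $W(E_6)$ that fix the Eckardt divisors in Naruki's moduli space of marked cubic surfaces; see \cite[\S8]{Nar} and \cite[\S1]{vG}. We verify directly the properties that we use.

\begin{lemma}\label{lem:transverse}
Let $y$ be a closed point of the special fiber of $\cY$. If $b_m(y)=0$, then $dt$ and $db_m$ are linearly independent at $y$. If also $b_{m'}(y)=0$ with $m'\ne m$, then so are $dt$, $db_m$ and $db_{m'}$.
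\end{lemma}

\begin{proof}
Let $H$ be the subtorus of $\Gm^{20}$ given by rescaling the vectors $x_i$. Then $U=Y/H$ is the moduli space of six points of $\PP^2$ with no three collinear. We have $\cY\cong H\times\cU$, where $\cU$ is the Gr\"obner family of $U\subset\Gm^{20}/H$ for the class $\bar w$ of $w$. It is smooth and irreducible. After dividing by the unit $q_{123}q_{456}$, we may regard each $b_m$ as a function on $\cU$, and $y$ as a point of $\cU$.

The group $\Sn6\times\Sn2$ acts on $U$ by relabeling and by $F\mapsto F^\perp$. This action is induced by signed permutations of the Pl\"ucker coordinates. Let $\pi_m\in\Sn6$ be the product of the three transpositions of $m$, and let $\iota_m$ be the composite of $\pi_m$ with $F\mapsto F^\perp$. Six general points have no projective symmetry, so $\iota_m\iota_{m'}=\pi_m\pi_{m'}$ acts nontrivially for $m\ne m'$. The involutions $\iota_m$ are conjugate, so each of them acts nontrivially as well.

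We claim that $\iota_m$ fixes $\{D_m=0\}\subset U$ pointwise. Say $m=\{12,34,56\}$. If $D_m=0$, then
\[
\alpha_1\,x_1\wedge x_2+\alpha_2\,x_3\wedge x_4+\alpha_3\,x_5\wedge x_6=0,
\]
where all $\alpha_i$ are nonzero because the three lines are distinct. Hence $F^\perp=F\Omega$, where $\Omega$ is the skew matrix whose entries above the diagonal are $\Omega_{12}=\alpha_1$, $\Omega_{34}=\alpha_2$, $\Omega_{56}=\alpha_3$, and zero elsewhere. As $\Omega$ is $\pi_m$ times a diagonal matrix, the claim follows.

The prime $t$ does not divide $b_m$, so $\{b_m=0\}\subset\cU$ is flat over $\A^1$. It is thus the Gr\"obner family of $\{D_m=0\}$. It is reduced, because $D_m$ is multilinear in the $x_i$ and so is squarefree. If $b_m(y)=0$, then $\bar w$ is the valuation of a Puiseux point of $\{D_m=0\}$, and so $\iota_m$ fixes $\bar w$. Therefore $\iota_m$ acts on $\cU$, fixing $t$ and fixing the divisor $\{b_m=0\}$ pointwise.

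The $\iota_m$ with $b_m(y)=0$ thus generate a finite group $\Gamma$ of automorphisms of $\cU$ that fixes $y$. In suitable analytic coordinates at $y$, its action is linear. Each such $\iota_m$ is a nontrivial involution fixing a divisor, so it is a reflection with mirror $\{b_m=0\}$. Hence $db_m\ne0$ and $\iota_m^*db_m=-db_m$ at $y$.

If $db_m$ and $db_{m'}$ were proportional, then $\iota_m\iota_{m'}$ would have finite order, fix a hyperplane, and have determinant $1$. It would then be the identity, which it is not. Finally, $db_m$ and $db_{m'}$ have average zero over $\Gamma$, while $dt$ is nonzero and invariant. So $dt$ is not in their span.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
Given $F_3$, the subspaces $F_2\subset F_3$ and $F_4^\perp\subset F_3^\perp$ are chosen independently. Apply Lemma~\ref{lem:one} to each, using \eqref{eq:gale} for the second. This shows that $R_w$ is a localization of a polynomial ring in six variables over
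\[
R'=R[t^{-a}b_m,\ t^{-a'}b_{m'}].
\]
It suffices to show that $R'$ is smooth over $\C[t]$. Suppose first that $m\ne m'$ and $a,a'>0$. The subscheme
\[
\{b_m=t^az,\ b_{m'}=t^{a'}z'\}\subset\cY\times\A^2
\]
is smooth over $\A^1$. Over $t\neq0$ this is clear, and over $t=0$ it follows from Lemma~\ref{lem:transverse} and the Jacobian criterion. Its coordinate ring therefore has no $t$-torsion, so it equals $R'$. In the other cases $R'$ needs at most one generator over $R$, and the same argument applies with at most one equation.
\end{proof}

\section{Reducible and singular initial degenerations}\label{sec:bad}

In this section all strata carry their reduced structure. By Proposition~\ref{prop:corank}, a reducible or singular stratum gives an initial degeneration with the same property.

\begin{lemma}\label{lem:strata}
Suppose $(\vec r;n)$ has a reducible, respectively singular, stratum. Then so do $(\vec r;n+1)$, $(r_1+1,\dots,r_s+1;n+1)$, and $(\vec r\,';n)$ for every $\vec r\,'\supset\vec r$.
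\end{lemma}

\begin{proof}
Adding a loop, or a coloop, to every matroid of the flag does not change the stratum $S$. To insert a rank $c$ we use the Higgs lift \cite{Hig}. Let $a<c<b$ be the neighboring ranks, where we allow $F_0=0$ and $F_n=\C^n$. Consider the Grassmann bundle over $S$ of subspaces $F_a\subset F_c\subset F_b$. The coordinate $p_\lambda(F_c)$ is not identically zero on a fiber exactly when the projection to $\C^\lambda$ is injective on $F_a$ and surjective on $F_b$. This condition depends only on the flag matroid. So the open set where all these coordinates are nonzero is a stratum, and it maps smoothly onto $S$.
\end{proof}

\begin{proposition}\label{prop:singular}
For $n\ge8$, the pair $(2,n-2;n)$ has a stratum that is reducible and singular.
\end{proposition}

\begin{proof}
Divide $[n]$ into four blocks, each with at least two elements. Consider the stratum on which both $F_2$ and $F_{n-2}^\perp$ are loopless, with these blocks as their parallel classes. After acting by $\GL(2)\times\GL(2)$, we can write $x_k=\alpha_k\xi_j$ and $y_k=\beta_k\eta_j$ for $k$ in block $j$, where
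\[
\xi_1=\eta_1=(1,0),\quad \xi_2=\eta_2=(0,1),\quad \xi_3=\eta_3=(1,1),\quad \xi_4=(1,s),\quad \eta_4=(1,u).
\]
Here $\alpha_k,\beta_k\ne0$ and $s,u\ne0,1$. Let $b_j$ be the sum of $\alpha_k\beta_k$ over block $j$. The equation $\sum_jb_j\,\xi_j\otimes\eta_j=0$ defines a $\Gm^2$-bundle $V$ over the stratum. It is equivalent to
\[
b_1=b_4(s-1),\qquad b_2=b_4s(1-u),\qquad b_3=-b_4s,\qquad b_4(s-u)=0 .
\]
Use $b_j$ as a coordinate in place of one $\beta_k$ in block $j$. Then $V$ is open in the hypersurface $b_4(s-u)=0$ of an affine space. Every block has at least two elements, so $V$ contains points with $s=u$ and all $b_j=0$. Two components of $V$ meet at these points.
\end{proof}

The next examples are built from the M\"obius--Kantor configuration, which also underlies the disconnected degeneration in \cite{CL1}.

\begin{proposition}\label{prop:disconnected}
Each of the pairs $(2,3,4;6)$, $(2,4;7)$, $(4;8)$, $(3;8)$, $(3,4;7)$ and $(2,3;7)$ has a disconnected stratum.
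\end{proposition}

\begin{proof}
Let $m=\{12,34,56\}$ and $m'=\{23,45,16\}$. Let $S$ be the stratum of $\Fl(2,3,4;6)$ on which $F_3$ has nonbases $135$ and $246$, the nonbases of $F_2$ are the pairs in $m$, and those of $F_4^\perp$ are the pairs in $m'$. By \eqref{eq:gale}, $D_m(F_3)=D_{m'}(F_3)=0$ on $S$.

The six points of $F_3$ have a unique normal form
\[
(0:1:0),\quad(0:0:1),\quad(1:1:0),\quad(1:0:1),\quad(z:1:0),\quad(z':0:1).
\]
The line through $(a:1:0)$ and $(b:0:1)$ has coefficients $(1,-a,-b)$. Hence $D_m=0$ means $z'=z$, and then $D_{m'}=0$ means $z^2-z+1=0$.

Both roots occur on $S$. Indeed, no line of $m$ contains a third point of the configuration, so projection from the common point of these lines gives an $F_2$ with the required matroid. The same applies to $m'$ and $F_3^\perp$, whose nonbases are again $135$ and $246$. So $S$ is disconnected.

Given a flag in $S$, choose a linear form $\varphi$ on $F_4$ with kernel $F_3$. Let $G\subset\C^7$ be its graph. The Pl\"ucker coordinates of $G$ are those of $F_4$ and $F_3$. So the flags $F_2\oplus0\subset G$ all lie in one stratum of $\Fl(2,4;7)$, and this stratum maps onto $S$.

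Choose also a general linear form $\varphi'$ on $F_4$ that vanishes on $F_2$. The Pl\"ucker coordinates of the graph of $(\varphi,\varphi')$ are those of $F_4$, $F_3$, $\ker\varphi'$ and $F_2$. By the proof of Lemma~\ref{lem:strata}, the matroid of $\ker\varphi'$ is the same for all flags in $S$. This gives a stratum of $\Gr(4,8)$ that maps onto $S$.

For $(3;8)$, adjoin the two points of concurrency to the six points above. The two resulting configurations are complex conjugate, so they lie in one stratum. On that stratum $z^2-z+1=0$, and $z$ takes both values. Finally, the identification in the proof of Proposition~\ref{prop:adjacent} turns the examples for $(4;8)$ and $(3;8)$ into examples for $(3,4;7)$ and $(2,3;7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
By Proposition~\ref{prop:core} we may assume that $\vec r$ equals its core. In the listed cases, the initial degenerations are smooth and irreducible by Theorem~\ref{thm:known} and Propositions \ref{prop:adjacent} and~\ref{prop:two}. In every other case, Lemma~\ref{lem:strata} and Propositions \ref{prop:singular} and \ref{prop:disconnected} give a reducible stratum, as follows.

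For $n\le6$, the only unlisted pair is $(2,3,4;6)$. For $n=7$, an unlisted core contains $(2,3)$, $(3,4)$ or $(2,4)$, up to duality. For $n\ge8$, an unlisted core either equals $(2,n-2)$ or has an entry $r$ with $3\le r\le n-3$. In the latter case the pair is obtained, up to duality, from $(3;8)$ or $(4;8)$. Proposition~\ref{prop:corank} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schon}]
For $n\le6$, Theorem~\ref{thm:irr} covers every core except $(2,3,4)$, which is covered by Propositions \ref{prop:core} and~\ref{prop:six}. Now suppose that two entries of the core differ by $g\ge4$. By Proposition~\ref{prop:singular}, the pair $(2,g+2;g+4)$ has a singular stratum. By Lemma~\ref{lem:strata}, so does $(\vec r;n)$. Its corank vector gives a singular initial degeneration, by Proposition~\ref{prop:corank}.
\end{proof}

\end{document}
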